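\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Question}{Question}
\newtheorem{open}{Open Question}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal monotonicity of the eigenvalues of graph $p$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal differential inequalities in $p$ for the eigenvalues of the normalized graph $p$-Laplacian. They hold on every branch of eigenvalues, variational or not, and they characterize the $C^1$ functions $H$ for which $p\mapsto H(p,\lambda_k(\Delta_p))$ is always monotone. We also show that $(\lambda_k(\Delta_p),\lambda_k(\Delta_q))$ lies in the convex hull of an explicit curve. For $p<q$ with $p\in\{1,2\}$ or $q\le2$, these pairs are dense in the hull as the weighted graph and $k$ vary. For the other exponents the resulting bounds are optimal, except possibly along one segment. A Cheeger inequality for all $k$, with the best possible lower bound, follows.
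\end{abstract}

\section{Introduction}

The graph $p$-Laplacian joins isoperimetric constants, at $p=1$, to the eigenvalues of a matrix, at $p=2$. Monotonicity in $p$ is the tool that carries estimates from one exponent to another. Amghibech \cite{A} proved such a property for the second and the largest eigenvalues, and asked about the rest. Zhang \cite[Theorem 1.1]{Z} proved that, for every min-max eigenvalue,
\begin{equation}\label{old}
p\,(2\lambda_k(\Delta_p))^{1/p}\ \text{ increases}\quad\text{and}\quad 2^{-p}\lambda_k(\Delta_p)\ \text{ decreases},
\end{equation}
together with a local version for isolated homological eigenvalues. Ge, Liu and Zhang \cite{GLZ} extended \eqref{old} to signed weighted graphs with potentials, with the same constants in the normalized case. Colbrook \cite{Col} recently showed that the whole spectrum is finite and consists of finitely many branches in $p$. The first half of \eqref{old} can be very wasteful: from $\lambda_k(\Delta_2)=2$ it gives $\lambda_k(\Delta_4)\ge\frac12$, while the true value is $8$. Two questions remain.

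\begin{Question}\label{q1}
Given $\lambda_k(\Delta_p)$, what are the best bounds for $\lambda_k(\Delta_q)$?
\end{Question}
\begin{Question}\label{q2}
Which functions $H(p,\lambda)$ are monotone along the min-max eigenvalues? Which are monotone along all eigenvalues?
\end{Question}

We answer Question \ref{q2} in full, and Question \ref{q1} apart from one segment for certain exponents.

Our graphs are finite, with vertex set $\{1,\dots,n\}$, positive edge weights and positive weighted degrees. Loops are allowed and count twice in the degree. A \emph{simple} graph has no loops and unit weights. Put
\[
F_p(x)=\frac{\sum_{\{i,j\}\in E}w_{ij}|x_i-x_j|^p}{\sum_i\deg(i)|x_i|^p},\qquad
\lambda_k(\Delta_p)=\inf_{\gamma(S)\ge k}\ \sup_{x\in S}F_p(x),
\]
where $S\subset\R^n\setminus\{0\}$ is compact and symmetric. For $p>1$ the eigenvalues of $\Delta_p$ are the critical values of $F_p$, and they include the $\lambda_k(\Delta_p)$. The index $\gamma$ may be any one of the three in \cite{Z}: the Krasnoselskii genus, the Yang index, or the Conner--Floyd index. Each is invariant under odd homeomorphisms and satisfies
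\begin{equation}\label{index}
\begin{aligned}
F_p\ge a\text{ on a subspace of codimension}\le k-1&\ \Longrightarrow\ \lambda_k(\Delta_p)\ge a,\\
F_p\le b\text{ on a subspace of dimension}\ge k&\ \Longrightarrow\ \lambda_k(\Delta_p)\le b.
\end{aligned}
\end{equation}

The answers are expressed through the values of $F_p$ on a single edge:
\[
r_p^-(z)=\frac{(2\sinh(z/p))^p}{2\cosh z},\qquad
r_p^+(z)=\frac{(2\cosh(z/p))^p}{2\cosh z},\qquad 0\le z\le\infty,
\]
with $r_p^\pm(\infty)=1$. For $1\le p<q$, let $\Gamma^\pm$ be the curve $z\mapsto(r_p^\pm(z),r_q^\pm(z))$. Define
\[
K_{p,q}=\operatorname{conv}(\Gamma^-\cup\Gamma^+),\qquad
\C_{p,q}(a)=\min\{b:(a,b)\in K_{p,q}\}\quad(0\le a\le2^{p-1}).
\]
Let $\mathcal R_{p,q}$ be the closure of the set of pairs $(\lambda_k(\Delta_p),\lambda_k(\Delta_q))$, over all graphs and all $k$. Finally, set
\[
\rho_p(h)=r_p^-(\operatorname{artanh}h)=\tfrac12\big((1+h)^{1/p}-(1-h)^{1/p}\big)^p,\qquad 0\le h\le1 .
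\]

\begin{theorem}\label{T1}
For $1\le p<q$ we have $\mathcal R_{p,q}\subset K_{p,q}$. That is, for every graph and every $k$,
\begin{equation}\label{main}
\C_{p,q}\big(\lambda_k(\Delta_p)\big)\le\lambda_k(\Delta_q)\le2^{q-p}\lambda_k(\Delta_p).
\end{equation}
\begin{enumerate}
\item[(a)] If $p\in\{1,2\}$ or $q\le2$, then $\mathcal R_{p,q}=K_{p,q}$.
\item[(b)] For all $p<q$, the set $\mathcal R_{p,q}$ contains every point $(a,2^{q-p}a)$ of $K_{p,q}$, and every point $(a,\C_{p,q}(a))$ outside the quadrant $\{a>1>b\}$. Bipartite graphs suffice for the latter points, and no bipartite graph gives a pair in that quadrant.
\item[(c)] We have $\C_{p,q}(\rho_p(h))=\rho_q(h)$ for $h\le\tanh2=0.964\ldots$, and for all $h\le1$ if $p=1$. For each $h$ there are connected simple graphs and indices $k$ along which $\lambda_k(\Delta_s)\to\rho_s(h)$ for all $s\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
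The upper bound in \eqref{main} is Zhang's. His lower bound is a convex function lying below $\Gamma^\pm$, so it lies below $\C_{p,q}$. The same is true of the bound $\lambda_k(\Delta_q)\ge2^{q-1}(\lambda_k(\Delta_2)-1)$, which is the normalized whole-graph case of the adjacency estimate in \cite{GLZ}. For $1<p\le2$, the graph of $\C_{p,q}$ is an arc of $\Gamma^-$ followed by its tangent through $(2^{p-1},2^{q-1})$; see Lemma \ref{shape}.
\end{remark}

A \emph{branch} is a continuous function $\lambda(p)$, on an interval in $(1,\infty)$, such that $\lambda(p)$ is always an eigenvalue of $\Delta_p$. On $\Omega=\{(p,\lambda):p>1,\ 0<\lambda<2^{p-1}\}$ define
\[
\mu(p,\lambda)=\min\Big\{b:(\lambda,b)\in\operatorname{conv}\big\{(r_p^\pm(z),\partial_pr_p^\pm(z)):0\le z\le\infty\big\}\Big\}.
\]

\begin{theorem}\label{T2}
Every branch with graph in $\Omega$ is $C^1$ outside a finite set, and there it satisfies
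\begin{equation}\label{slope}
\mu(p,\lambda(p))\le\lambda'(p)\le\lambda(p)\log2 .
\end{equation}
Both bounds are optimal at every point of $\Omega$, in the sense that the following are equivalent for $H\in C^1(\Omega)$.
\begin{enumerate}
\item[(i)] $H(p,\lambda_k(\Delta_p))$ is nondecreasing in $p$, for every graph and every $k$ with $0<\lambda_k(\Delta_2)<2$.
\item[(ii)] $H(p,\lambda(p))$ is nondecreasing along every branch in $\Omega$ of every simple graph.
\item[(iii)] $\partial_pH+\mu\,\partial_\lambda H\ge0$ and $\partial_pH+(\lambda\log2)\,\partial_\lambda H\ge0$ on $\Omega$.
\end{enumerate}
\end{theorem}

Recall from \cite{Z} that $\lambda$ is a \emph{homological eigenvalue} unless the inclusions $\{F_p\le t_1\}\subset\{F_p\le t_2\}$ are homology isomorphisms for all $t_1<t_2$ near $\lambda$.

\begin{theorem}\label{T3}
Fix a graph and $p\ge1$. For every $q\ge1$ close enough to $p$, and every homological eigenvalue $\lambda$ of $\Delta_p$, there is a homological eigenvalue $\tilde\lambda$ of $\Delta_q$ with $(\lambda,\tilde\lambda)\in K_{p,q}$ if $q>p$, and $(\tilde\lambda,\lambda)\in K_{q,p}$ if $q<p$.
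\end{theorem}

The isolation hypothesis of \cite{Z} is already automatic by \cite{Col}; what is new in Theorem \ref{T3} is the bound. Zhang identified $\lambda_k(\Delta_1)$ with a combinatorial Cheeger constant $\hat h_k$, and proved $\lambda_k(\Delta_p)\ge2^{p-1}p^{-p}\hat h_k^p$. Theorem \ref{T1} gives the best possible form of this estimate.

\begin{cor}
For all $p\ge1$ and all $k$, we have $\lambda_k(\Delta_p)\ge\rho_p(\hat h_k)$. No larger continuous function works, even for connected simple graphs.
\end{cor}

For $p=k=2$ this is the classical bound $1-\sqrt{1-h^2}$ \cite[Theorem 2.3]{Ch}.

Section \ref{S2} proves the inequalities. As in \cite{A,M,Z}, we change variables by the Mazur map. Most of the work lies in the optimality, proved in Section \ref{S3}. There we cut edges along tangent planes, a device related to the graph surgery of \cite{DPT,BH}, and we do so for two exponents at once. Section \ref{S4} states what is left open, and the Appendix contains the elementary inequalities.

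\section{The spectrum of $\Delta_p$ for varying $p$}\label{S2}

\subsection{The edge curve}

With $t=e^{-2z/s}$ we have
\[
r_s^\pm=\frac{(1\pm t)^s}{1+t^s},\qquad
\partial_sr_s^\pm=r_s^\pm\Big(\log(1\pm t)\mp\frac{t\log t}{1\pm t}\Big).
\]
Both are jointly continuous on $[1,\infty)\times[0,\infty]$. The last bracket is nonpositive for the minus sign. For the plus sign it is a binary entropy, hence at most $\log2$. So $\partial_sr_s^\pm\le r_s^\pm\log2$, and the upper boundary of $K_{p,q}$ is the segment from $0$ to the \emph{corner} $(2^{p-1},2^{q-1})$. The function $\C_{p,q}$ is continuous, convex, and zero only at $0$. It is therefore strictly increasing.

\begin{lemma}\label{shape}
\begin{enumerate}
\item[(i)] $\Gamma^-$ is a strictly convex graph over $[0,1]$, with slope increasing from $0$ to $\infty$.
\item[(ii)] If $1<p\le2$, then $\Gamma^+$ is strictly concave.
\item[(iii)] Let $p>1$, and suppose that the tangent to $\Gamma^-$ at $z_0\in(0,\infty)$ meets $\Gamma^+$. Then $2z_0>s^2/(s-1)\ge4$ for some $s\in(p,q)$, and $e^{-2z_0/q}<\frac12$.
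\end{enumerate}
\end{lemma}

\begin{proof}
We have $dr_s^\mp/dz=\pm D_s^\mp/(2\cosh^2z)$, where
\[
D_s^-=2(2\sinh\tfrac zs)^{s-1}\cosh(z-\tfrac zs),\qquad
D_s^+=2(2\cosh\tfrac zs)^{s-1}\sinh(z-\tfrac zs).
\]
The slope of $\Gamma^\pm$ is $D_q^\pm/D_p^\pm$.

(i) The quantity $\partial_z\log D_s^-=(1-\frac1s)\big(\coth\frac zs+\tanh(z-\frac zs)\big)$ increases strictly with $s$. The limits of the slope are immediate.

(ii) With $\nu=2/s-1$,
\[
\partial_z\log D_s^+=\cosh z\Big/\frac{\sinh z-\sinh\nu z}{1-\nu}.
\]
The difference quotient increases with $\nu$ on $[0,1)$. For $\nu<0$ it is smaller than its value at $0$. So the slope increases with $z$, while the abscissa decreases.

(iii) The function $s\mapsto r_s^+(z)$ is log-convex and equals $1$ at $s=1$. Hence $r_q^+-1\ge\frac{q-1}{p-1}(r_p^+-1)$. The tangent passes strictly below $(1,1)$, so its slope $c$ is at least $\frac{q-1}{p-1}$. On the other hand,
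\[
D_s^-=(1/t-1)^{s-1}+(1-t)^{s-1}=e^{2z-2z/s}(1-t)^{s-1}(1+t^{s-1}),
\]
and the last two factors decrease with $s$. Thus $c<e^{2z_0(1/p-1/q)}$. Cauchy's mean value theorem now gives $2z_0>s^2/(s-1)$ for some $s\in(p,q)$.

In particular $t=e^{-2z_0/p}<1/e$, so $D_p^-(z_0)\ge2((1-t)^2/t)^{(p-1)/2}\ge2$. As $c>1$, we get $D_q^-(z_0)>2$. This is impossible if $e^{-2z_0/q}\ge\frac12$.
\end{proof}

By (i) and (iii), for $p>1$ and $z\le2$ the tangent to $\Gamma^-$ at $z$ supports $K_{p,q}$. For $p=1$, the curve $\Gamma^+$ is vertical above $(1,1)$. This proves the formula in Theorem \ref{T1}(c).

\subsection{Min-max eigenvalues}

Let $\Psi_s(u)_i=\operatorname{sign}(u_i)|u_i|^{1/s}$ and $\tilde F_s=F_s\circ\Psi_s$. Consider an edge $e=\{i,j\}$ on which $u$ does not vanish identically. Put $z_e=\frac12\big|\log|u_i/u_j|\big|$, and give $e$ the sign $+$ if $u_iu_j<0$ and the sign $-$ otherwise. Then
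\begin{equation}\label{avg}
\tilde F_s(u)=\sum_e\pi_e\,r_s^{\pm}(z_e),\qquad
\pi_e=\frac{w_e(|u_i|+|u_j|)}{\sum_l\deg(l)|u_l|}.
\end{equation}
The $\pi_e$ sum to $1$ and do not depend on $s$. Hence
\begin{equation}\label{point}
\C_{p,q}(\tilde F_p)\le\tilde F_q\le2^{q-p}\tilde F_p .
\end{equation}
Since $\Psi_s$ is an odd homeomorphism, $\lambda_k(\Delta_s)$ is the $k$-th min-max value of $\tilde F_s$. Both bounds in \eqref{point} are continuous and increasing, so \eqref{main} follows. The argument applies equally to the inf-sup over any fixed family of sets in the variable $u$, such as a linking family.

By \eqref{main}, $p\mapsto\lambda_k(\Delta_p)$ is a branch. It lies in $\Omega$ for all $p>1$ as soon as it does for one.

\subsection{Homological eigenvalues}

The functions $\tilde F_s$ are definable in the o-minimal structure $\R_{\exp}$. A continuous definable function on a compact set is affine on the simplices of some finite triangulation \cite[Theorem 4.5]{Co}. So, on the sphere $\|u\|_\infty=1$, there are finitely many homological eigenvalues. Moreover, $\{\tilde F_s\le a\}$ is a deformation retract of $\{\tilde F_s\le a+\eta\}$ for small $\eta>0$.

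\begin{proof}[Proof of Theorem \ref{T3}]
We use the interleaving argument of persistent homology, as in \cite{Z}. Extend the two bounds in \eqref{point} to increasing homeomorphisms of $\R$, with slope $1$ outside their domain. Take inverses if $q<p$. This gives homeomorphisms $\phi\le\psi$ with $\phi(\tilde F_p)\le\tilde F_q\le\psi(\tilde F_p)$, and they tend to the identity as $q\to p$. Take $q$ so close to $p$ that $\lambda$ is the only homological eigenvalue of $\Delta_p$ in $[\psi^{-1}\phi(\lambda),\phi^{-1}\psi(\lambda)]$.

Suppose that $\Delta_q$ has no homological eigenvalue in $[\phi(\lambda),\psi(\lambda)]$. Let $X_a$ and $Y_a$ be the sublevel sets of $\tilde F_p$ and $\tilde F_q$. For small $\eta>0$ put $b=\phi(\lambda-\eta)$ and $b'=\psi(\lambda+\eta)$. Then
\[
X_{\psi^{-1}(b)}\subset Y_b\subset X_{\lambda-\eta}\subset X_{\lambda+\eta}\subset Y_{b'}\subset X_{\phi^{-1}(b')}.
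\]
The three maps $X_{\psi^{-1}(b)}\to X_{\lambda-\eta}$, $Y_b\to Y_{b'}$ and $X_{\lambda+\eta}\to X_{\phi^{-1}(b')}$ are homology isomorphisms, because no homological eigenvalue is crossed. It follows that $Y_b\to X_{\lambda-\eta}$ and $X_{\lambda+\eta}\to Y_{b'}$ are both injective and surjective in homology. So $X_{\lambda-\eta}\to X_{\lambda+\eta}$ is a homology isomorphism for all small $\eta$. So is $X_\lambda\to X_{\lambda+\eta}$, and therefore $\lambda$ is not a homological eigenvalue. This is a contradiction.
\end{proof}

\subsection{Branches of eigenvalues}\label{branches}

The spectrum is finite for each $p>1$ \cite[Theorem A]{Col}, and the set of eigenpairs is definable jointly with $p$. Apply $C^1$ cell decomposition and definable choice \cite{Co}. Outside a finite set of exponents, the spectrum then consists of disjoint $C^1$ curves, each carrying a $C^1$ eigenvector $x(p)$. A branch follows one of these curves on each remaining interval.

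Fix such a $p$, and let $u=\Psi_p^{-1}(x(p))$. Both $s\mapsto x(s)$ and $s\mapsto\Psi_s(u)$ are $C^1$ curves through the critical point $x(p)$ of $F_p$. Hence
\[
\lambda'(p)=(\partial_pF_p)(x(p))=\frac d{ds}\tilde F_s(u)\Big|_{s=p}=\sum_e\pi_e\,\partial_pr_p^\pm(z_e).
\]
Together with \eqref{avg}, this proves \eqref{slope}. In Theorem \ref{T2}, condition (iii) therefore implies (i) and (ii).

\section{Optimality of the eigenvalue estimates}\label{S3}

The functions $|u^{1/s}\pm v^{1/s}|^s$ of $u,v\ge0$ are $1$-homogeneous. They are convex for the minus sign and concave for the plus sign. For $u\ge v>0$ and $t=(v/u)^{1/s}$, their gradients are respectively
\begin{equation}\label{grad}
\big((1-t)^{s-1},\,-(1/t-1)^{s-1}\big)\quad\text{and}\quad\big((1+t)^{s-1},\,(1+1/t)^{s-1}\big).
\end{equation}

\subsection{Simple graphs}\label{simple}

We complete the proof of Theorem \ref{T1}(c). By density, we may assume that $\varrho=\frac{1+h}{1-h}>1$ is rational. Take layers $V_0,\dots,V_L$ with $|V_{j+1}|=\varrho|V_{j-1}|$, and join consecutive layers completely. Attach $L|V_{L-1}|$ leaves to each vertex of $V_L$. Let $k=|V_L|+1$ and $t=\varrho^{-1/s}$, so that $\rho_s(h)=(1-t)^s/(1+t^s)$.

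Let $x$ vanish on $V_L$. For $i\in V_j$ and $l\in V_{j+1}$, convexity gives Picone's inequality
\[
|x_i-x_l|^s\ge(1-t)^{s-1}|x_i|^s-(1/t-1)^{s-1}|x_l|^s .
\]
Sum over the edges. The coefficient of $\deg(i)|x_i|^s$ is exactly $\rho_s(h)$ on $V_1,\dots,V_{L-1}$. It is $(1-t)^{s-1}\ge\rho_s(h)$ on $V_0$, and $1$ on the leaves. So $\lambda_k(\Delta_s)\ge\rho_s(h)$ by \eqref{index}.

Now let $y=t^j$ on $V_j$ for $j<L$, and $y=0$ elsewhere. In \eqref{avg}, the first $L-1$ layers of edges have equal mass and value $\rho_s(h)$. The last has smaller mass and value $1$. Thus $F_s(y)\le\rho_s(h)+1/L$. Consider the span of $y$ and the indicators of the $|V_L|$ stars formed by a vertex of $V_L$ and its leaves. On this $k$-dimensional space, Minkowski's inequality gives
\[
F_s^{1/s}\le(\rho_s(h)+1/L)^{1/s}+L^{-1/s}.
\]
Let $L\to\infty$. \qed

\subsection{Labelled paths}

\begin{pro}\label{paths}
Let $1<p<q$, $0<A<2^{p-1}$, $B=\C_{p,q}(A)$ and $\epsilon>0$. If $A<1$ or $B>1$, there are a loopless weighted path and an index $k$ such that
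\begin{equation}\label{goal}
\lambda_k(\Delta_p)\ge A,\qquad\lambda_k(\Delta_q)\le B+\epsilon .
\end{equation}
If $A>1>B$, and $p=2$ or $q\le2$, the same holds for a path with loops allowed at its ends.
\end{pro}

The proof occupies this subsection and the next two. For $u,v\ge0$ put
\[
G_p^\pm=|u^{1/p}\pm v^{1/p}|^p-A(u+v),\qquad G_q^\pm=|u^{1/q}\pm v^{1/q}|^q-B(u+v).
\]
A quadruple $(g,g';f,f')$ is called
\begin{itemize}
\item a \emph{minus label} if $G_p^-\ge gu+g'v$ everywhere, and $G_q^-\le fu+f'v$ at some $(u,v)\ne0$;
\item a \emph{plus label} if $G_p^+\ge gu+g'v$ at some $(u,v)\ne0$, and $G_q^+\le fu+f'v$ everywhere.
\end{itemize}
By symmetry, $(g',g;f',f)$ is then also a label. A labelled edge of weight $w$ contributes $w(g,f-\epsilon)$ to one endpoint and $w(g',f'-\epsilon)$ to the other. A loop contributes $2w(-A,-B-\epsilon)$. A vertex is \emph{balanced} if its total $(J,J')$ satisfies $J\ge0\ge J'$.

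\begin{lemma}\label{cert}
If all vertices of a labelled path are balanced, then \eqref{goal} holds, with $k-1$ the number of plus labels.
\end{lemma}

\begin{proof}
On each plus edge $\{i,j\}$ require $(x_i,x_j)\in\R(u^{1/p},-v^{1/p})$, where $(u,v)$ is the point in the definition. This defines a subspace of codimension at most $k-1$. On it, every edge satisfies
\[
|x_i-x_j|^p-A(|x_i|^p+|x_j|^p)\ge g|x_i|^p+g'|x_j|^p .
\]
Summing gives $F_p\ge A$. Next require instead $(x_i,x_j)\in\R(u^{1/q},v^{1/q})$ on each of the $n-k$ minus edges. This defines a subspace of dimension at least $k$, on which $F_q\le B+\epsilon$ in the same way. Now apply \eqref{index}.
\end{proof}

\emph{Assume from now on that no such balanced path exists.} Consider labelled paths with one end chosen as the root, and all other vertices balanced. A single vertex is allowed. A loop at the initial vertex is allowed only when $A>1>B$. Let $\J$ be the set of $(J,J')$ such that some root has total $(J_0,J_0')$ with $J_0\ge J$ and $J_0'\le J'$. Scaling the weights shows that $\J$ is a cone. Appending an edge shows that, for every label,
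\begin{equation}\label{ext}
(-g,-f+\epsilon)\in\J\ \Longrightarrow\ (g',f'-\epsilon)\in\J .
\end{equation}
Define
\[
\sigma_+=\inf\{\sigma>0:(1,\sigma)\in\J\},\qquad\sigma_-=\sup\{\sigma>0:(-1,-\sigma)\in\J\}.
\]
If $\sigma_+<\sigma_-$, two rooted paths glue to a balanced path. So $\sigma_-\le\sigma_+$. We check that $\sigma_->0$ in each case.
\begin{itemize}
\item Let $A<1$. Since $G_p^-(1,0)>0$, the quadruple $(0,-N;0,-2B)$ is a minus label for large $N$. By \eqref{ext}, $\sigma_->0$. The plus label $(N,1-A;2^{q-1},2^{q-1})$, with $N$ large, then gives $\sigma_+<\infty$.
\item Let $B>1$. Since $G_q^+(1,0)<0$, the quadruple $(0,2^p-2A;0,N)$ is a plus label for large $N$, so $\sigma_+<\infty$. The minus label $(-A,-A;-N,1-B)$, with $N$ large, then gives $\sigma_->0$.
\item Let $A>1>B$. A loop gives $\sigma_-\ge B/A$. Here $\sigma_+=\infty$ is not excluded.
\end{itemize}
The slack $\epsilon$ in \eqref{ext} and the definition of $\sigma_\pm$ yield the following rule.

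\medskip\noindent\textbf{(B)} \emph{No label has $g'\ne0$, $f\le\sigma g$ and $f'\le\sigma'g'$, where}
\[
\sigma=\begin{cases}\sigma_-&g\ge0,\\ \sigma_+&g<0,\end{cases}\qquad
\sigma'=\begin{cases}\sigma_+&g'>0,\\ \sigma_-&g'<0.\end{cases}
\]
Indeed, the first inequality gives $(-g,-f+\epsilon)\in\J$. The second then makes $(g',f'-\epsilon)\in\J$ contradict the definition of $\sigma'$.

\medskip
Let $c>0$ be the slope of a supporting line of $K_{p,q}$ at $(A,B)$. Then $G_q^\pm\ge cG_p^\pm$. A \emph{contact} is a point $(u,v)\ne0$, with a sign, at which equality holds. By Lemma \ref{shape}(i), contacts have $u,v>0$, and minus contacts have $u\ne v$. So at a contact
\[
\nabla G_q=c\nabla G_p=:c\,(g,g'),\qquad G:=G_p(u,v)=gu+g'v,
\]
and $(g,g';cg,cg')$ is a label. By \eqref{grad}, a minus contact has a negative entry and a plus contact has a positive entry. Applying (B) to this label, and using $\sigma_-\le\sigma_+$, we get
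\begin{equation}\label{pure}
g,g'<0\ \Rightarrow\ \sigma_+>c,\qquad\qquad g,g'>0\ \Rightarrow\ \sigma_-<c .
\end{equation}

\subsection{Eigenvalues on one side of $1$}

Suppose that $A<1$ or $B>1$. Call a contact \emph{mixed} if $gg'\le0$. Let $\sigma>0$ satisfy $(c-\sigma)G\le0$. Then $(g,g';\sigma g,\sigma g')$ is a label at a minus contact, and $(cg/\sigma,cg'/\sigma;cg,cg')$ is a label at a plus contact.

Apply (B) to a mixed contact. If $G\le0$, place its negative entry second and take $\sigma=\sigma_-$. If $G>0$, place its positive entry second and take $\sigma=\sigma_+$. In both cases $(c-\sigma)G>0$. Thus a mixed contact has either $G<0$ and $\sigma_->c$, or $G>0$ and $\sigma_+<c$.

The point $(A,B)$ is a convex combination of points of $\Gamma^\pm$ on the supporting line. So there are a contact with $G\le0$ and a contact with $G\ge0$. By the above and \eqref{pure}, the first forces $\sigma_+>c$ and the second forces $\sigma_-<c$. Hence neither is mixed. We therefore have a minus contact $(e^{z_0},e^{-z_0})$ with negative gradient, and a plus contact $(e^{z_1},e^{-z_1})$ with positive gradient, where $z_0>0$ and $z_1\ge0$. Write $\sigma_\pm=\tau e^{\pm y}$ with $y>0$.

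Let $(s,\Lambda)=(p,A)$ if $A<1$, and $(s,\Lambda)=(q,B)$ if $B>1$. Put
\[
P(z)=G_s^+(e^z,e^{-z}),\qquad Q(z)=-G_s^-(e^z,e^{-z}).
\]
We modify one of these even functions. If $\Lambda<1$, let $w_*>z_0$ be the point where $\partial_uG_s^-(e^w,e^{-w})$ vanishes, and replace $Q(z)$ by $Q(w_*)e^{w_*-|z|}$ for $|z|>w_*$. If $\Lambda>1$, do the same to $P$, using the zero $w_*>z_1$ of $\partial_uG_s^+$. Set
\[
\Pi=\frac{P(z_1+y)}{P(z_1)},\qquad\chi_\pm=\frac{Q(z_0\pm y)}{Q(z_0)} .
\]

\emph{Case $A<1$.} Let $(f,f')$ be the gradient of $G_q^+$ at the plus contact. By (B), we have $G_p^+<fu/\sigma_++f'v/\sigma_-$ at every nonzero point. At $(\sigma_+e^{z_1},\sigma_-e^{-z_1})$ this reads $\tau P(z_1+y)<cP(z_1)$.

Next let $(g,g')=\nabla G_p^-(e^w,e^{-w})$ with $w=\min\{y\pm z_0,w_*\}$, so that $g\le0$ and $g'<0$. By (B), $G_q^->\sigma_+gu+\sigma_-g'v$ at every nonzero point. At $(e^{\pm z_0},e^{\mp z_0})$ this reads $cQ(z_0)<\tau Q(y\pm z_0)$. Hence $\Pi<c/\tau<\chi_\pm$ for both signs.

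\emph{Case $B>1$.} Let $(g,g')$ be the gradient of $G_p^-$ at the minus contact. By (B), $G_q^->\sigma_\mp gu+\sigma_\pm g'v$ at every nonzero point. At $(e^{z_0}/\sigma_\mp,e^{-z_0}/\sigma_\pm)$ this gives $\chi_\pm<\tau/c$.

Next let $(f,f')=\nabla G_q^+(e^w,e^{-w})$ with $w=\min\{z_1+y,w_*\}$, so that $f\ge0$ and $f'>0$. By (B), $G_p^+<fu/\sigma_-+f'v/\sigma_+$ at every nonzero point. At the plus contact this gives $\tau/c<\Pi$. Hence $\chi_\pm<\Pi$ for both signs.

Both conclusions contradict Lemma \ref{untwist}. Its hypotheses on $z_0$ follow from Lemma \ref{shape}(iii), because $s^2/(s-1)$ decreases on $(1,2]$ and increases on $[2,\infty)$. This proves the first part of Proposition \ref{paths}.

\subsection{Eigenvalues that cross $1$}

Suppose that $A>1>B$, and that $p=2$ or $q\le2$. By Lemma \ref{shape}, $(A,B)$ lies on a segment joining a minus contact $z_0$ to the corner. The gradient is negative at the first, since $A>1$, and positive at the second. So $B/A\le\sigma_-<c<\sigma_+$ by \eqref{pure}.

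Let $(s,\Lambda)=(q,B)$ if $q\le2$, and $(s,\Lambda)=(2,A)$ if $p=2$. Put $\delta=\Lambda-1$, $m=s-1$, $t=e^{-2z_0/s}<\frac12$, and
\[
\alpha=\alpha(t)=1-(1-t)^m,\qquad\beta=\beta(t)=1+(1/t-1)^m,\qquad\kappa=2^m-1 .
\]
The gradients of $G_s$ at the two contacts are $-(\alpha+\delta,\beta+\delta)$ and $(\kappa-\delta,\kappa-\delta)$. So the numbers
\[
\theta=1+\delta/\alpha,\qquad\theta'=1+\delta/\beta,\qquad\theta''=1-\delta/\kappa
\]
are positive.

\emph{Case $q\le2$.} Write $\sigma_+=c(1+\xi)$ and $\sigma_-=c(1-\eta)$. By \eqref{grad} for the exponent $p$, we have $\beta+\delta>cA$. So $\sigma_-\ge B/A$ gives
\begin{equation}\label{loop}
\eta\theta'<1-1/\beta .
\end{equation}
Keep the gradient of $G_p$ at each contact, and apply (B). At the corner we find a point where
\[
G_q^++\delta(u+v)>\kappa\big((1-\eta\theta'')u+(1+\xi\theta'')v\big).
\]
The left side is at most $2\kappa\sqrt{uv}$ by Lemma \ref{facts}(iii). Hence $(1-\eta\theta'')(1+\xi\theta'')<1$.

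At the minus contact we find that, at every nonzero point,
\[
-G_q^--\delta(u+v)<\alpha(1+\xi\theta)u+\beta(1-\eta\theta')v .
\]
By \eqref{loop}, $\beta(1-\eta\theta')=\beta(t')$ for some $t'\in(t,1)$. Evaluating at $(1,t'^{\,s})$ gives $\alpha(1+\xi\theta)>\alpha(t')$. With $\varphi$ as in Lemma \ref{facts},
\[
(\alpha\beta)'(t)=m(1-t)^{m-1}t^{-s}(1-t^s)(\varphi(t)-1)\ge0 .
\]
Hence $(1+\xi\theta)(1-\eta\theta')>1$. The two product inequalities imply
\begin{equation}\label{two}
\frac1\eta-\frac1\xi\le\theta'',\qquad\frac1{\eta\theta'}-\frac1{\xi\theta}\ge1 .
\end{equation}
If $\xi=\infty$, the first holds by using arbitrarily large finite values of $\xi$, and the second holds by \eqref{loop}. Eliminating $\xi$ gives
\[
\eta\theta'\ge\frac{1/\alpha-1/\beta}{1/\alpha+1/\kappa}\ge1-\frac1\beta .
\]
The last inequality is equivalent to $2^m-1\ge t^{-m}-(1/t-1)^m$, which holds because $m\le1$ and $1/t\ge2$. This contradicts \eqref{loop}.

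\emph{Case $p=2$.} Now $\alpha=t$, $\beta=1/t$, $\kappa=1$, and $G_2^\pm=\pm2\sqrt{uv}-\delta(u+v)$. Write $c/\sigma_-=1+\xi$ and $c/\sigma_+=1-\eta$. By \eqref{grad} for the exponent $q$, we have $c(t+\delta)<B$. So $\sigma_-\ge B/A$ gives $\xi\theta<1/t-1$.

Keep the gradient of $G_q$ at each contact, and multiply the two entries of the gradient of $G_2$ by $1+\xi$ and $1-\eta$. By (B), neither quadruple is a label. For $X>0$, the inequality $2\sqrt{uv}\le Xu+Yv$ holds everywhere exactly when $XY\ge1$. Hence
\[
(1+\xi\theta'')(1-\eta\theta'')\ge1,\qquad(1+\xi\theta)(1-\eta\theta')\le1 .
\]
If $\sigma_+=\infty$, the first holds by letting $\eta\uparrow1$, and the second is trivial. These are the inequalities \eqref{two} reversed. Eliminating $\eta$ gives
\[
\xi\theta\ge\frac{\theta-\theta'}{\theta'-\theta''}=\frac1t-1,
\]
a contradiction. Proposition \ref{paths} is proved. \qed

\subsection{Proofs of the main theorems}

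\begin{proof}[Proof of Theorem \ref{T1}(a) and (b)]
The function $\C_{p,q}$ is continuous and strictly increasing. So \eqref{goal} and \eqref{main} force $(\lambda_k(\Delta_p),\lambda_k(\Delta_q))\to(A,B)$ as $\epsilon\to0$. The endpoints, and the points with $A=1$ or $B=1$, follow by closure. For $p=1$, use the bipartite graphs of Section \ref{simple}.

Adding at each vertex a loop proportional to its degree multiplies every $F_s$ by one and the same factor, which can be any number in $(0,1]$. So $\mathcal R_{p,q}$ is star-shaped about $0$. A single edge gives the corner, and hence the whole upper boundary. Under the hypothesis of (a), $\mathcal R_{p,q}$ also contains the whole graph of $\C_{p,q}$, so (a) follows for $p>1$.

For $p=1$ we also need the side $\{1\}\times[1,2^{q-1}]$. An edge of weight $1$ with a loop of weight $w\ge0$ at one end has
\[
\lambda_2(\Delta_1)=1,\qquad\lambda_2(\Delta_q)=\big(1+(1+2w)^{-1/(q-1)}\big)^{q-1},
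\]
and these pairs are dense in that side.

Finally, let $U$ be the larger side of a bipartite graph. Every $F_s$ equals $1$ on vectors supported in $U$. By \eqref{index}, $\lambda_k(\Delta_s)\le1$ for all $s$ if $k\le|U|$, and $\lambda_k(\Delta_s)\ge1$ for all $s$ if $k>|U|$. So the quadrant is avoided.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Section \ref{branches}, it remains to derive (iii) from (i), and from (ii). Fix $(p,\lambda)\in\Omega$ with $\lambda\ne1$. For $q>p$ close to $p$, the point $(\lambda,\C_{p,q}(\lambda))$ is approximated by loopless weighted paths, by Proposition \ref{paths}. We may take their weights rational.

Choose positive integers $n_j$ such that $n_jn_{j+1}$ is proportional to the weight of the edge $\{j,j+1\}$. Replace vertex $j$ by $n_j$ vertices, and join consecutive classes completely. Every eigenpair of the path lifts to this simple graph. So $\lambda_k(\Delta_s)$ of the path is a branch of a simple graph. Under either (i) or (ii) we conclude that
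\[
H(q,\C_{p,q}(\lambda))\ge H(p,\lambda).
\]
Uniformly in $z$, we have $r_q^\pm=r_p^\pm+(q-p)\partial_pr_p^\pm+o(q-p)$. Hence $\C_{p,q}(\lambda)=\lambda+(q-p)\mu(p,\lambda)+o(q-p)$. This gives the first inequality in (iii) for $\lambda\ne1$. It extends to $\lambda=1$, since the convex function $\mu(p,\cdot)$ is continuous there.

For the second inequality, let $b\in(0,1)$ be rational. The function $2^{s-1}b$ is $\lambda_2(\Delta_s)$ for an edge with two equal loops. It is also a branch of a simple graph: join two $d'$-regular graphs by a $d$-regular bipartite graph, with $b=d/(d+d')$, and take the eigenvector equal to $\pm1$ on the two parts. Differentiate $H(s,2^{s-1}b)$ and use the density of such $b$.
\end{proof}

\section{Open problems}\label{S4}

Our answer to Question \ref{q1} falls short of the identity $\mathcal R_{p,q}=K_{p,q}$ for all exponents. In particular, we do not know the following.

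\begin{open}
Let $p\notin\{1,2\}$ and $q>2$. Is the lower bound in \eqref{main} optimal along the segment where $a>1>\C_{p,q}(a)$? By Theorem \ref{T1}(b), bipartite graphs cannot attain it.
\end{open}

For simple graphs, we proved that the monotonicity is optimal on all of $\Omega$ for branches. For their min-max eigenvalues, we proved optimality of the lower bound only where the graph of $\C_{p,q}$ follows $\Gamma^-$.

\begin{open}
What is the closure of the set of pairs $(\lambda_k(\Delta_p),\lambda_k(\Delta_q))$ over simple graphs?
\end{open}

\appendix
\section{Appendix}

Fix $s>1$. For $z\ge0$ put $t=e^{-2z/s}$, $\nu=2/s-1$, and
\[
C(z)=(2\cosh\tfrac zs)^s-2\cosh z,\quad S(z)=2\cosh z-(2\sinh\tfrac zs)^s,\quad\varphi(t)=\frac{(1-t)^{s-1}(1+t)}{1-t^s}.
\]

\begin{lemma}\label{facts}
\begin{enumerate}
\item[(i)] $C/\cosh$ and $S/\cosh$ are positive and decreasing, while $e^zC$ and $e^zS$ are increasing.
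\item[(ii)] As $z$ goes from $0$ to $\infty$, the function $e^{\nu z}C$ moves monotonically from $2^s-2$ to $s$. As $t$ goes from $\frac12$ to $0$, the function $e^{\nu z}S$ moves monotonically from $2$ to $s$. Here $2^s-2\le s\le2$ for $s\le2$, and the order is reversed for $s\ge2$.
\item[(iii)] $C'$ has the sign of $s-2$, $\varphi'$ has the sign of $2-s$, and $\varphi(0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two quotients are $2(r_s^+-1)$ and $2(1-r_s^-)$. The second assertion follows from \eqref{grad} with $(u,v)=(e^{2z},1)$.

(ii) We have
\[
e^{\nu z}C=\frac{(1+t)^s-1-t^s}t,\qquad e^{\nu z}S=\frac{1+t^s-(1-t)^s}t .
\]
Both numerators vanish at $t=0$, with derivative $s$. The second derivative of the first has the sign of $s-2$. That of the second has the sign of $2-s$ on $(0,\frac12)$.

(iii) Put $x=1/(1+t)$. Then $C'$ is a positive multiple of $2x-1-x^s+(1-x)^s$. This vanishes at $x=\frac12$ and $x=1$, and between them its second derivative has the sign of $2-s$. Finally,
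\[
\frac{\varphi'}\varphi=\frac{(2-s)(1-t^s)+s(t^{s-1}-t)}{(1-t^2)(1-t^s)},
\]
and both terms in the numerator have the sign of $2-s$.
\end{proof}

\begin{lemma}\label{untwist}
Let $P,Q,\Pi,\chi_\pm$ be as in Section 3.3, with the modification made there, and let $\omega=\operatorname{sign}(1-\Lambda)$. Assume that $e^{-2z_0/s}\le\frac12$. If $\omega(s-2)>0$, assume also that $2z_0\ge s^2/(s-1)$. Then $\omega\Pi\ge\omega\chi_\pm$ for at least one choice of sign.
\end{lemma}

\begin{proof}
Before the modification,
\[
P=C+2(1-\Lambda)\cosh z,\qquad Q=S-2(1-\Lambda)\cosh z .
\]
After it, both functions are positive, by \eqref{grad} and Euler's identity. By Lemma \ref{facts}(i), $\omega P/C$ increases and $\omega Q/S$ decreases on $[0,\infty)$, including the modified part. Hence
\begin{equation}\label{red}
\omega\Pi\ge\omega\frac{C(z_1+y)}{C(z_1)},\qquad
\omega\frac{Q(w)}{Q(z_0)}\le\omega\frac{S(w)}{S(z_0)}\quad(w\ge z_0).
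\end{equation}

\emph{Case 1: $\omega(s-2)\le0$.} By Lemma \ref{facts}(ii) and \eqref{red}, $\omega\Pi\ge\omega e^{-\nu y}\ge\omega\chi_+$.

\emph{Case 2: $\omega(s-2)>0$ and $y\le2z_0$.} By Lemma \ref{facts}(iii), $\omega C$ increases, so $\omega\Pi\ge\omega$. On the unmodified part, $Q'=2(\Lambda-\varphi(t))\sinh z$. So, by Lemma \ref{facts}(iii) again, $\omega Q$ first increases and then decreases on $[0,\infty)$, where either part may be empty. Since $|z_0-y|\le z_0\le z_0+y$, one of $\omega\chi_\pm$ is at most $\omega$.

\emph{Case 3: $\omega(s-2)>0$ and $y>2z_0$.} Use \eqref{red} with $w=y-z_0$. Lemma \ref{facts}(ii) gives
\[
\omega\Pi\ge\omega\,\frac{s\,e^{-\nu y}}{2^s-2},\qquad\omega\chi_-\le\omega\,\frac{s\,e^{-\nu(y-2z_0)}}2 .
\]
With $m=s-1$, it suffices to prove $-2\omega\nu z_0\ge\omega\log(2^m-1)$. By hypothesis, the left side is at least $\omega(m-1/m)$. The function $m-1/m-\log(2^m-1)$ vanishes at $m=1$. Since $2^m-1\ge m\log2$, its derivative is at least
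\[
1+m^{-2}-m^{-1}-\log2\ge\tfrac34-\log2>0 .
\]
So it has the sign of $m-1$, which is $\omega$.
\end{proof}

\end{document}
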